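\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}[section]
\newtheorem*{conj}{Conjecture}

\title{El-Zahar's Conjecture for $2$-factors with many quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El-Zahar's Conjecture asserts that a graph on $n=n_1+\dots+n_k$ vertices with minimum degree at least $\sum_i\lceil n_i/2\rceil$ contains disjoint cycles of lengths $n_1,\dots,n_k$. It was proved by El-Zahar for two cycles, by Wang when all the cycles are quadrilaterals, and by Abbasi for sufficiently large $n$. We prove it for every $n$ when two of the cycles have arbitrary lengths and the others are quadrilaterals. We also prove it for every $n$ when quadrilaterals cover at least half of the vertices and all but at most two of the lengths are congruent to $0$ or $1$ modulo~$4$.
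\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $\delta(G)$ is the minimum degree of $G$. A \emph{$2$-factor} of $G$ is a family of vertex-disjoint cycles that covers $V(G)$. A \emph{quadrilateral} is a cycle of length $4$.

By Dirac's Theorem~\cite{Di}, a graph on $n\ge 3$ vertices with minimum degree at least $n/2$ has a Hamiltonian cycle. By the Corr\'adi--Hajnal Theorem~\cite{CH}, a graph on $3k$ vertices with minimum degree at least $2k$ has $k$ disjoint triangles. In 1984, El-Zahar~\cite{EZ} proposed a common extension of these two results.

\begin{conj}[\textbf{El-Zahar's Conjecture~\cite{EZ}}]
Let $n_1,\dots,n_k\ge 3$ and $n=n_1+\dots+n_k$. Every $n$-vertex graph $G$ with $\delta(G)\ge\sum_{i=1}^k\lceil n_i/2\rceil$ has a $2$-factor whose cycles have lengths $n_1,\dots,n_k$.
\end{conj}

The degree bound cannot be lowered for any choice of lengths. To see this, delete from $K_n$ all edges inside a set of $1+\sum_i\lfloor n_i/2\rfloor$ vertices.

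Abbasi~\cite{Ab} used the regularity method to prove the conjecture for sufficiently large $n$. Aigner and Brandt~\cite{AB} showed that the stronger condition $\delta(G)\ge(2n-1)/3$ is enough for every $n$. With the conjectured bound and no restriction on $n$, only special families of lengths have been handled; see the survey~\cite{CY}. Wang settled the case in which all cycles but one are triangles~\cite{W3} and the case in which all cycles have length $5$~\cite{W5}. El-Zahar~\cite{EZ} settled the case $k=2$. The case in which all cycles are quadrilaterals, known as the Erd\H os--Faudree Conjecture, was proved by Wang~\cite{W4} in a paper of 45 pages. We record the last two results in one statement.

\begin{thm}[El-Zahar~\cite{EZ} and Wang~\cite{W4}]\label{old}
El-Zahar's Conjecture holds if $k=2$, and it holds if $n_1=\dots=n_k=4$.
\end{thm}

We prove two extensions of Theorem~\ref{old}, each for graphs of every order. The first contains both of its parts.

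\begin{thm}\label{two}
El-Zahar's Conjecture holds if at most two of $n_1,\dots,n_k$ differ from $4$.
\end{thm}

The second allows any number of longer cycles, as long as there are enough quadrilaterals.

\begin{thm}\label{main}
Let $t\ge1$ and $n_1,\dots,n_t\ge3$, where each of $n_2,\dots,n_{t-1}$ is congruent to $0$ or $1$ modulo $4$. Let $q\ge\sum_{i=2}^{t-1}\lfloor n_i/4\rfloor$. If $G$ has $4q+\sum_{i=1}^t n_i$ vertices and
\[
\delta(G)\ge 2q+\sum_{i=1}^t\lceil n_i/2\rceil,
\]
then $G$ has a $2$-factor that consists of $q$ quadrilaterals and cycles of lengths $n_1,\dots,n_t$.
\end{thm}

Theorem~\ref{two} is the case $t\le2$ of Theorem~\ref{main}. Theorem~\ref{main} also gives the conjecture whenever quadrilaterals cover at least half of the vertices and at most two lengths are congruent to $2$ or $3$ modulo $4$. We do not prove the conjecture for arbitrary lengths. The argument does not use Theorem~\ref{old}, so it includes a short proof of the Erd\H os--Faudree Conjecture.

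We use the scheme of DeBiasio's recent proof~\cite{De} of the Hajnal--Szemer\'edi Theorem, which builds on work of Lov\'asz~\cite{Lo} and Catlin~\cite{Ca}. One takes a cut that maximizes a potential, removes one piece that meets both sides, and applies induction to each side. There the pieces correspond to cliques of equal size. Here we design the potential so that the removed piece is either a quadrilateral or a cycle containing a whole side of the cut. Most of the work lies in finding this piece.

Section~\ref{prelim} collects notation and classical results on Hamiltonian cycles, and defines the potential. Section~\ref{proof} proves Theorem~\ref{main} in three cases, according to the size of an optimal cut.

\section{Preliminaries and setup of the proof}\label{prelim}

For a vertex $v$ and a vertex set $X$ of a graph $G$, let $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$. We say that $v$ \emph{misses} $u$ if $u\ne v$ and $uv\notin E(G)$. Let $h_X(v)$ be the number of vertices of $X$ that $v$ misses. The set $X$ is \emph{$a$-dense} if $h_X(v)\le a-1$ for all $v\in X$. Subsets of $a$-dense sets are $a$-dense.

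We need four known results. Part (a) below is due to Ore~\cite{Or}, parts (b) and (c) to P\'osa~\cite{P1,P2}, and part (d) to Williamson~\cite{Wi}.

\begin{lem}\label{classic}
Let $F$ be a graph on $\nu\ge3$ vertices.

(a) If $F$ has a Hamiltonian path with ends $u,v$ but no Hamiltonian cycle, then $d(u)+d(v)\le\nu-1$.

(b) If for each integer $i$ with $1\le i<\nu/2$ fewer than $i$ vertices have degree at most $i$, then $F$ has a Hamiltonian cycle.

(c) If $\delta(F)\ge(\nu+2)/2$, then any two edges of $F$ lie on a common Hamiltonian cycle.

(d) If $\delta(F)\ge(\nu+2)/2$ and $3\le i\le\nu$, then any two distinct vertices of $F$ are the ends of a path on exactly $i$ vertices.
\end{lem}

\begin{lem}\label{path}
Let $a,e\ge1$, let $K$ be an $a$-dense set with $|K|\ge2a+e$, and let $A,B\subseteq K$ be nonempty. In each of the following cases, $G[K]$ has a path on exactly $e$ vertices that starts in $A$ and ends in $B$:

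(a) $e\ge3$ and $|A\cup B|\ge2$;

(b) $e\ge2$ and $\max\{|A|,|B|\}\ge a+1$;

(c) $|A|+|B|>|K|$.
\end{lem}

\begin{proof}
Since $\delta(G[K])\ge|K|-a\ge(|K|+e)/2$, part (a) follows from Lemma~\ref{classic}(d). In (b) we may therefore assume that $e=2$ and $|B|\ge a+1$. A vertex $y\in A$ misses at most $a-1$ vertices of $B-y$, so it has a neighbor in $B$. In (c), if $e=1$, take a vertex of $A\cap B$. If $e\ge2$, then the larger set has more than $|K|/2\ge a+1$ vertices, and (b) applies.
\end{proof}

A \emph{list} is a nonempty multiset $\lambda$ of integers, each at least $3$. Put
\[
|\lambda|=\sum_{\ell\in\lambda}\ell\qquad\text{and}\qquad m(\lambda)=\sum_{\ell\in\lambda}\lfloor\ell/2\rfloor,
\]
so that $|\lambda|\ge2m(\lambda)$ and $m(\lambda)\ge1$. A \emph{$\lambda$-factor} is a $2$-factor whose cycle lengths form $\lambda$. A vertex set $X$ \emph{fits} $\lambda$ if $|X|=|\lambda|$ and $X$ is $m(\lambda)$-dense. This says exactly that $G[X]$ satisfies the hypothesis of El-Zahar's Conjecture for $\lambda$.

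Call a list \emph{admissible} if it consists of $n_1,\dots,n_t$ and $q$ further entries equal to $4$, as in Theorem~\ref{main}. A \emph{split} of $\lambda$ is an ordered partition of $\lambda$ into two admissible lists.

\begin{lem}\label{splits}
Every admissible list $\lambda$ with at least two entries has a sequence of splits $(\lambda_0,\mu_0),\dots,(\lambda_J,\mu_J)$ in which $\lambda_0$ and $\mu_J$ have one entry each, and each index $j<J$ is of one of two kinds:

(i) $j$ is \emph{long}, meaning that $\lambda_{j+1}$ is obtained from $\lambda_j$ by adding a $4$;

(ii) $j$ is \emph{short}, meaning that $m(\lambda_{j+1})=m(\lambda_j)$ and $|\lambda_{j+1}|-|\lambda_j|\in\{0,1\}$.
\end{lem}

\begin{proof}
We may assume $t\ge2$, since for $t=1$ one of the $q$ fours can serve as $n_2$. Put $W_0=W_1=0$, $W_i=\sum_{s=2}^{i}\lfloor n_s/4\rfloor$ for $2\le i\le t-1$, and $W_t=q$. This sequence is nondecreasing.

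For $1\le i\le t-1$ and $W_{i-1}\le\beta\le W_{i+1}$, let $S(i,\beta)$ be the partition of $\lambda$ whose first part consists of $n_1,\dots,n_i$ and $\beta$ fours. The first part is admissible because $\beta\ge W_{i-1}$. The second part consists of $n_{i+1},\dots,n_t$ and $q-\beta$ fours. It is admissible if $i=t-1$, and also if $i\le t-2$, since then $q-\beta\ge W_{t-1}-W_{i+1}$.

Order the splits $S(i,\beta)$ lexicographically. Increasing $\beta$ by one gives a long index. Every other step goes from $S(i-1,W_i)$ to $S(i,W_{i-1})$, where $2\le i\le t-1$. In such a step the first part gains $n_i$ and loses $\lfloor n_i/4\rfloor$ fours. As $n_i\equiv0,1\pmod4$, this gives a short index.
\end{proof}

Now suppose that Theorem~\ref{main} fails. Choose an admissible list $\lambda$ with as few entries as possible and a graph $G$ such that $V=V(G)$ fits $\lambda$ but $G$ has no $\lambda$-factor. By Dirac's Theorem, $\lambda$ has at least two entries. Put $n=|\lambda|$ and $M=m(\lambda)$. Then
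\begin{equation}\label{deg}
h_V(v)\le M-1\quad\text{and}\quad d(v)\ge n-M\ge n/2\qquad\text{for all }v\in V.
\end{equation}
After deleting edges, we may assume that some vertex misses exactly $M-1$ vertices.

\begin{cl}\label{prism}
If $V$ is partitioned into $C$ and $K$, where $|C|\ge3$ and $K\ne\emptyset$, then some vertex of $K$ has at least two neighbors in $C$.
\end{cl}

\begin{proof}
Suppose not. Then vertices of $K$ have degree at most $|K|$, so $|K|\ge n/2\ge|C|$. Each vertex of $C$ has at least $n/2-|C|+1$ neighbors in $K$. Hence $|C|(n/2-|C|+1)\le n-|C|$, that is, $(|C|-2)(n/2-|C|)\le0$. So $|C|=n/2$, and by~\eqref{deg} the sets $C$ and $K$ are cliques joined by a perfect matching. Now $\delta(G)=n/2$, so all entries of $\lambda$ are even. The ends of any $p\ge2$ edges of the matching span a cycle of length $2p$. Thus $G$ has a $\lambda$-factor, a contradiction.
\end{proof}

Fix splits as in Lemma~\ref{splits}, and put $x_j=|\lambda_j|$ and $a_j=m(\lambda_j)$. Define $f$ on $\{1,\dots,n\}$ as follows. Let $f(x)=a_0$ for $x\le x_0$ and $f(x)=a_J$ for $x>x_J$. If $j$ is short and $x_{j+1}=x_j+1$, let $f(x_j+1)=a_j$. If $j$ is long, let
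\[
f(x_j+1)=a_j,\qquad f(x_j+2)=f(x_j+3)=a_j+1,\qquad f(x_j+4)=a_j+2.
\]
Note that $f(x_j)=f(x_j+1)=a_j$ for every $j$.

For $X\subseteq V$, write $Y=V\setminus X$ and define
\[
\Phi(X)=\sum_{v\in X}h_Y(v)+\sum_{x=1}^{|X|}\bigl(2f(x)-M\bigr).
\]
Call $X$ \emph{optimal} if it maximizes $\Phi$ over all subsets of $V$. The two sides play symmetric roles. Indeed, reversing the sequence of splits and exchanging the parts of each split replaces $f(x)$ by $M-f(n+1-x)$, and the new potential of $Y$ differs from $\Phi(X)$ by a constant.

Moving a vertex $v$ from $X$ to $Y$ changes $\Phi$ by $h_X(v)-h_Y(v)-2f(|X|)+M$. By~\eqref{deg}, this change is at least
\begin{equation}\label{out}
2\bigl(h_X(v)-f(|X|)\bigr)+1.
\end{equation}
In the same way, moving $v$ from $Y$ to $X$ changes $\Phi$ by at least
\begin{equation}\label{in}
2\bigl(h_Y(v)-M+f(|X|+1)\bigr)+1.
\end{equation}
Since $1\le f\le M-1$ and some vertex misses $M-1$ vertices, neither $\emptyset$ nor $V$ is optimal. Moreover, by~\eqref{out} and~\eqref{in},
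\begin{equation}\label{dense}
\text{\em if $X$ is optimal, then $X$ is $f(|X|)$-dense and $Y$ is $\bigl(M-f(|X|+1)\bigr)$-dense.}
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $X$ be optimal. If $|X|=x_j$ for some $j$, then by~\eqref{dense}, $X$ fits $\lambda_j$ and $Y$ fits $\mu_j$. The minimality of $\lambda$ then gives a $\lambda$-factor of $G$. So either $|X|<x_0$, or $|X|>x_J$, or $|X|=x_j+r$ for a long index $j$ and some $r\in\{1,2,3\}$. We rule these out in turn.

\subsection{Proof of the case $|X|<x_0$ or $|X|>x_J$}\label{end}

By symmetry, assume $|X|<x_0$. Let $\ell=x_0$ be the only entry of $\lambda_0$, and put $p=\lfloor\ell/2\rfloor$, $a=M-p=m(\mu_0)$ and $e=\ell-|X|\ge1$. By~\eqref{dense}, $X$ is $p$-dense and $Y$ is $a$-dense. Also $|Y|=|\mu_0|+e\ge2a+e$, so Lemma~\ref{path} applies to $Y$. Deleting an $\ell$-cycle that contains $X$ would leave a set that fits $\mu_0$. By the minimality of $\lambda$,
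\begin{equation}\label{nocycle}
\text{\em no cycle of length $\ell$ contains $X$.}
\end{equation}

\medskip
\noindent{\bf Case 1:} $G[X]=K_2$. Both vertices of $X$ have at least $|Y|-a-p+1$ neighbors in $Y$. If $\ell=3$, this number exceeds $|Y|/2$. If $\ell\ge4$, then $e=\ell-2\ge p\ge2$ and the number is at least $a+1$. Lemma~\ref{path}(c) or (b), applied to the two neighborhoods in $Y$, gives a cycle that contradicts~\eqref{nocycle}.

\medskip
\noindent{\bf Case 2:} $G[X]\ne K_2$ and $G[X]$ has no Hamiltonian cycle. Partition $X$ into paths $P_1,\dots,P_\pi$ with $\pi$ minimum, where a single vertex counts as a path. The join of $G[X]$ with $K_e$ has $\ell$ vertices and minimum degree at least $\ell-p\ge\ell/2$. It is therefore Hamiltonian, and so $\pi\le e$.

Let $u_i$ be the last vertex of $P_i$ and $v_i$ the first vertex of $P_{i+1}$, with indices modulo $\pi$. We claim that $d_X(u_i)+d_X(v_i)\le|X|-\pi$. This is clear if $|X|=1$. Otherwise, add to $G[X]$ a set of $\pi-1$ new vertices adjacent to all of $X$. The resulting graph has at least three vertices and a Hamiltonian path from $v_i$ to $u_i$. It has no Hamiltonian cycle, by the case assumption if $\pi=1$ and by the minimality of $\pi$ otherwise. The claim now follows from Lemma~\ref{classic}(a). By~\eqref{deg},
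\[
d_Y(u_i)+d_Y(v_i)\ge|Y|+\pi\qquad(1\le i\le\pi).
\]
So we can choose distinct vertices $y_1,\dots,y_{\pi-1}\in Y$ with $y_i$ adjacent to both $u_i$ and $v_i$. Let $Y'=Y\setminus\{y_1,\dots,y_{\pi-1}\}$. Then $|Y'|\ge2a+(e-\pi+1)$ and $d_{Y'}(u_\pi)+d_{Y'}(v_\pi)\ge|Y'|+1$. By Lemma~\ref{path}(c), $G[Y']$ has a path on $e-\pi+1$ vertices from a neighbor of $u_\pi$ to a neighbor of $v_\pi$. Together with the paths $P_i$ and the vertices $y_i$, it forms a cycle that contradicts~\eqref{nocycle}.

\medskip
In the two remaining cases $G[X]$ has a Hamiltonian cycle $Q$, so $|X|\ge3$. Orient $Q$, and let $u^+$ be the successor of $u$. Call two vertices of $X$ \emph{linked} if they are the ends of a Hamiltonian path of $G[X]$. Consecutive vertices of $Q$ are linked.

\medskip
\noindent{\bf Case 3:} $G[X]$ is Hamiltonian and $e\ge2$. We first show that
\begin{equation}\label{linked}
\text{\em any two vertices of $X$ that have neighbors in $Y$ are linked.}
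\end{equation}
Suppose that $u,v$ are such vertices and are not linked. Add to $G[X]$ a new vertex $z$ adjacent only to $u$ and $v$. The new graph has no Hamiltonian cycle. It has a Hamiltonian path that goes forward along $Q$ from $u^+$ to $v$, then through $z$ to $u$, and then backward to $v^+$. By Lemma~\ref{classic}(a), $d_X(u^+)+d_X(v^+)\le|X|$. By~\eqref{deg}, one of these two vertices, say $u^+$, has at least $|Y|/2\ge a+1$ neighbors in $Y$. Lemma~\ref{path}(b), applied to $N_Y(u)$ and $N_Y(u^+)$, contradicts~\eqref{nocycle}. This proves~\eqref{linked}.

The graph $G$ is Hamiltonian and $|X|,|Y|\ge2$, so there are disjoint edges $uy$ and $u'y'$ with $u,u'\in X$ and $y,y'\in Y$. If $e\ge3$, then~\eqref{linked} and Lemma~\ref{path}(a) contradict~\eqref{nocycle}. Hence $e=2$, and by~\eqref{nocycle} and~\eqref{linked},
\begin{equation}\label{noedge}
\text{\em for distinct $w,w'\in X$, no edge joins $N_Y(w)$ to $N_Y(w')$.}
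\end{equation}
Since $Y$ is $a$-dense and $|Y|\ge2a+2$, the vertices $y$ and $y'$ have a common neighbor in $Y$. By~\eqref{noedge}, this vertex has no neighbor in $X$. Thus $|Y|\ge n/2+1$, and every vertex of $X$ has at least $s=|Y|-n/2+1\ge2$ neighbors in $Y$. If a vertex of $Y$ had exactly one neighbor in $X$, then by~\eqref{noedge} it would miss at least $s$ vertices of $Y$, and its degree would be at most $|Y|-s<n/2$. So each vertex of $Y$ with a neighbor in $X$ has at least two.

Choose $z_1\in Y$ with distinct neighbors $w_1,w_2\in X$. Then choose $w_3\in X\setminus\{w_1,w_2\}$, a neighbor $z_2\in Y-z_1$ of $w_3$, and a neighbor $w_4\in X-w_3$ of $z_2$. By Lemma~\ref{path}(b) and~\eqref{noedge}, every $w\in X$ has $d_Y(w)\le a$, and so
\[
d_X(w)\ge n-p-2a\ge\ell-p\ge(|X|+2)/2.
\]
By Lemma~\ref{classic}(c), the graph $G[X]+w_1w_2+w_3w_4$ has a Hamiltonian cycle through $w_1w_2$ and $w_3w_4$. Replacing these edges by the paths $w_1z_1w_2$ and $w_3z_2w_4$ contradicts~\eqref{nocycle}.

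\medskip
\noindent{\bf Case 4:} $G[X]$ is Hamiltonian and $e=1$. By~\eqref{nocycle}, linked vertices have no common neighbor in $Y$. Put $g=\ell-p-1=\lfloor|X|/2\rfloor$, which is the largest integer less than $\ell/2$. Every $u\in X$ has $d_X(u)\ge g$. Let $L$ be the set of vertices for which equality holds. A vertex of $L$ misses $p-1$ vertices of $X$ and hence at most $a$ vertices of $Y$. So it is adjacent to more than half of $Y$. In particular, no two vertices of $L$ are consecutive on $Q$, and $|L|\le g$.

If $|L|\ge2$, then by averaging some $y\in Y$ is adjacent to more than half of $L$. If $|L|\le1$, let $y\in Y$ be given by Claim~\ref{prism}. In both cases $d_X(y)\ge2$. The graph $F=G[X+y]$ has $\ell$ vertices and minimum degree at least $2$, and it is not Hamiltonian. Apart from $y$, its only vertices of degree at most $g$ are those of $L'=L\setminus N(y)$, and they have degree exactly $g$. So the condition of Lemma~\ref{classic}(b) can fail only for $i=g$, and we get $g\ge2$ and $|L'|\ge g-1$. If $|L|\ge2$, this contradicts $|L'|\le(g-1)/2$. Therefore $L$ is a single vertex $u$ and $g=2$, so $|X|\in\{4,5\}$.

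If $|X|=4$, then the vertex of $X$ missed by $u$ is also in $L$, a contradiction. So $\ell=6$ and $p=3$. Write $Q=uv_1v_2v_3v_4u$. The vertices $v_2,v_3$ miss $u$ and are not in $L$, so $v_2v_4$ and $v_1v_3$ are edges. The paths $uv_4v_3v_1v_2$ and $uv_1v_2v_4v_3$ and the cycle $Q$ show that $u,v_2,v_3$ are pairwise linked. Hence their neighborhoods in $Y$ are disjoint. They miss at most $a$, $a+1$ and $a+1$ vertices of $Y$, respectively. So $3|Y|-3a-2\le|Y|$, which contradicts $|Y|\ge2a+1$.

\subsection{Proof of the case $r=2$}\label{even}

The following notation is used here and in Subsection~\ref{odd}. Suppose that $|X|=x_j+r$, where $j$ is long and $r\in\{2,3\}$. Put $a=m(\lambda_j)$ and $b=m(\mu_{j+1})$. The lists $\lambda_j$ and $\mu_{j+1}$, together with one $4$, make up $\lambda$. Hence $a,b\ge1$ and
\[
M=a+b+2,\qquad |X|=|\lambda_j|+r\ge2a+r,\qquad |Y|=|\mu_{j+1}|+4-r\ge2b+4-r.
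\]
By~\eqref{dense}, $X$ is $(a+1)$-dense and $Y$ is $(b+1)$-dense.

Call $u\in X$ \emph{tight} if $h_X(u)=a$, and call $v\in Y$ \emph{tight} if $h_Y(v)=b$. Let $\tau(X)$ be the largest size of a clique of tight vertices in $X$, and define $\tau(Y)$ in the same way. By~\eqref{deg},
\begin{equation}\label{cross}
d_Y(u)\ge|Y|-b-1\ \text{ for tight }u\in X,\qquad d_X(v)\ge|X|-a-1\ \text{ for tight }v\in Y.
\end{equation}

A quadrilateral $S$ is \emph{good} if it has exactly $r$ vertices in $X$ and every tight vertex outside $S$ misses a vertex of $S$ on its own side. The second requirement holds on a given side whenever $S$ contains a largest clique of tight vertices of that side. If $S$ is good, then $X\setminus V(S)$ fits $\lambda_j$ and $Y\setminus V(S)$ fits $\mu_{j+1}$. By the minimality of $\lambda$,
\begin{equation}\label{nogood}
\text{\em there is no good quadrilateral.}
\end{equation}

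For the rest of this subsection let $r=2$.

\begin{cl}\label{mid}
(i) $\tau(X)\le2$ and $\tau(Y)\le2$.

(ii) No tight vertex misses two adjacent tight vertices of the other side.

(iii) If $|X|=2a+2$ and $|Y|=2b+2$, then $|a-b|\ne1$.
\end{cl}

\begin{proof}
In each part it is enough to treat one of two symmetric situations.

(i) Move three pairwise adjacent tight vertices from $X$ to $Y$, one at a time. Each still misses $a$ vertices of its side when it is moved. By~\eqref{out}, the changes in $\Phi$ are at least $-1$, $1$ and $1$, so $X$ is not optimal.

(ii) Suppose that a tight $v\in Y$ misses adjacent tight vertices $u,u'\in X$. Move $u$ to $Y$, then $v$ to $X$, and then $u'$ to $Y$. When they are moved, these vertices miss $a$, $b+1$ and $a+1$ vertices of their sides, respectively. By~\eqref{out} and~\eqref{in}, the changes in $\Phi$ are again at least $-1$, $1$ and $1$.

(iii) Suppose that $a=b+1$. Then $|Y|=2a=|\lambda_j|$ and $Y$ is $a$-dense, so $Y$ fits $\lambda_j$. Also $m(\mu_j)=b+2=a+1$, so $X$ fits $\mu_j$. Hence $G$ has a $\lambda$-factor, a contradiction.
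\end{proof}

By~\eqref{cross}, a tight $u\in X$ has at least $b+1$ neighbors in $Y$. Consequently,
\begin{equation}\label{reach}
\text{\em if $u\in X$ is tight, and $y\in Y$ is not tight or misses $u$, then $y$ has a neighbor in $N_Y(u)$.}
\end{equation}
The same holds with the sides exchanged. By symmetry, assume $\tau(X)\ge\tau(Y)$.

\medskip
\noindent{\bf Case 1:} $\tau(X)=2$. Let $u,u'\in X$ be adjacent and tight. We find a good quadrilateral through $u$ and $u'$, contradicting~\eqref{nogood}.

If $\tau(Y)=0$, take $y\in N_Y(u')$. By~\eqref{reach}, $y$ has a neighbor $y'\in N_Y(u)$, and $uu'yy'$ is good. If $\tau(Y)=2$, let $v,v'\in Y$ be adjacent and tight. By Claim~\ref{mid}(ii), the non-edges among $u,u',v,v'$ form a matching, so these vertices span a good quadrilateral.

Let $\tau(Y)=1$, and let $v\in Y$ be tight. By Claim~\ref{mid}(ii), we may assume that $v$ is adjacent to $u'$. If $v$ misses $u$, then by~\eqref{reach} it has a neighbor $y\in N_Y(u)$, and $uu'vy$ is good. So let $v$ be adjacent to both $u$ and $u'$. If these two vertices have another common neighbor $y\in Y$, then $uvu'y$ is good. Otherwise $N_Y(u)\cup N_Y(u')$ contains at least $2b>b$ vertices besides $v$. One of them, say $y\in N_Y(u)$, is adjacent to $v$, and $uu'vy$ is good.

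\medskip
\noindent{\bf Case 2:} $\tau(X)=\tau(Y)=1$. If tight vertices $u\in X$ and $v\in Y$ miss each other, then by~\eqref{reach} they have a common neighbor on each side, which gives a good quadrilateral. So every tight vertex of $X$ is adjacent to every tight vertex of $Y$.

Let $v\in Y$ be tight and let $y\in N_Y(v)$. Suppose that $y$ has a neighbor $x\in X$ that is not tight. By~\eqref{reach}, $x$ has a neighbor $x'\in N_X(v)$, and we choose $x'$ tight if $x$ has a tight neighbor in $X$. Either $x'$ is tight or all tight vertices of $X$ miss $x$, so $vyxx'$ is good. Hence all neighbors of $y$ in $X$ are tight. If $y$ had two such neighbors $u,u'$, then $uyu'v$ would be good. Thus $d_X(y)\le1$, and so $|Y|\ge n/2$.

By symmetry $|X|\ge n/2$, so $|X|=|Y|=n/2$. Now consider a vertex that has a tight neighbor on its own side. By the last paragraph and~\eqref{deg}, it has a tight neighbor on the other side, and it is adjacent to all other vertices of its own side. Starting from $y$ as above, choose a tight $u\in N_X(y)$, a vertex $x\in N_X(u)$, and a tight $v'\in N_Y(x)$. Since $\tau(Y)=1$, the vertex $y$ is not tight, so $y\ne v'$. Then $uxv'y$ is good, a contradiction.

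\medskip
\noindent{\bf Case 3:} $\tau(X)=1$ and $\tau(Y)=0$. Let $u\in X$ be tight, let $A=N_X(u)$, and let $D$ be the set of the $a$ vertices of $X$ missed by $u$. Then $|A|=|X|-1-a\ge a+1$. By~\eqref{reach} and~\eqref{nogood}, there is no edge between $A$ and $Y$. A vertex of $A$ therefore shows that $2b+2\le|Y|\le a+b+1$, so $a\ge b+1$.

Every $y\in N_Y(u)$ misses all of $A$, so it misses at most $b$ vertices of $D$. By~\eqref{nogood}, no vertex of $D$ has two neighbors in $N_Y(u)$. Counting the edges between $N_Y(u)$ and $D$ gives $(b+1)(a-b)\le a$, that is, $b(a-b-1)\le0$. Hence $a=b+1$ and $|Y|=2b+2$. Moreover, equality holds in the count, so each $y\in N_Y(u)$ misses exactly $b$ vertices of $D$. This forces $|A|=a+1$ and $|X|=2a+2$, contradicting Claim~\ref{mid}(iii).

\medskip
\noindent{\bf Case 4:} $\tau(X)=\tau(Y)=0$. By~\eqref{nogood}, no quadrilateral has two vertices on each side. This gives two facts.

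\smallskip
(F1) Two vertices on one side have at most one common neighbor on the other side.

(F2) If $xy$ and $x'y'$ are disjoint edges with $x,x'\in X$ and $y,y'\in Y$, then $x$ misses $x'$ or $y$ misses $y'$.
\smallskip

\noindent Note also that every vertex has a neighbor on its own side. By symmetry, assume $|X|\ge|Y|$. Put $\varepsilon=n-2M\ge0$ and $\sigma=n-M-|Y|+1\ge1$. By~\eqref{deg}, for all $x\in X$ and $y\in Y$,
\begin{equation}\label{sigma}
d_X(y)\ge\sigma+h_Y(y)\qquad\text{and}\qquad h_X(x)\le d_Y(x)+\sigma-2-\varepsilon.
\end{equation}

\medskip
\noindent{\em Case 4.1:} $\sigma\ge2$. Choose $x\in X$ with $d=d_Y(x)$ maximum, and let $B=N_Y(x)$. By~\eqref{sigma}, $d\ge1$. Suppose that some $y\in B$ has no neighbor in $B$. Then $d_X(y)\ge\sigma+d-1$. Take $y'\in N_Y(y)$. Since $d_X(y')\ge2$, by (F1) there is $x'\in N_X(y')\setminus N_X(y)$. By (F2), $x'$ misses all of $N_X(y)$. This contradicts the bound $h_X(x')\le d+\sigma-2$ from~\eqref{sigma}.

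So every $y\in B$ has a neighbor in $B$, and in particular $d\ge2$. By (F2), $x$ misses all of $N_X(y)-x$ for every $y\in B$. By (F1), these $d$ sets are disjoint. Now~\eqref{sigma} gives $d(\sigma-1)\le d+\sigma-2-\varepsilon$, that is, $(d-1)(\sigma-2)+\varepsilon\le0$. Hence $\varepsilon=0$ and $\sigma=2$. The first equality gives $|X|=2a+2$ and $|Y|=2b+2$. The second then gives $a=b+1$, contradicting Claim~\ref{mid}(iii).

\medskip
\noindent{\em Case 4.2:} $\sigma=1$. Then $|X|=|Y|=n/2$, so the sides are symmetric. A vertex that misses $h$ vertices of its own side has at least $h+1$ neighbors on the other side.

Suppose that some vertex, say $x\in X$, has only one neighbor $y$ on the other side. Then $x$ is adjacent to all of $X-x$. Take $y'\in N_Y(y)$ and $x'\in N_X(y')$. Then $x'\ne x$, and (F2) fails.

So every vertex has at least two neighbors on the other side. Choose a vertex with the largest number $d$ of such neighbors, say $x\in X$, and take $x'\in N_X(x)$. By (F1), there is $y'\in N_Y(x')\setminus N_Y(x)$. By (F2), $y'$ misses all $d$ vertices of $N_Y(x)$. Hence $d_X(y')\ge d+1$, a contradiction.

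\subsection{Proof of the case $r\in\{1,3\}$}\label{odd}

We now know that every optimal set has size $x_j+1$ or $x_j+3$ for some long index $j$. Exchanging the sides exchanges these two forms, so we may assume that the second form occurs. Let $X$ be a smallest optimal set of that form, with $|X|=x_j+3$. We use the notation of Subsection~\ref{even} with $r=3$. By~\eqref{dense}, $Y$ is $b$-dense, so it has no tight vertices.

\begin{cl}\label{three}
$\tau(X)\le3$.
\end{cl}

\begin{proof}
Otherwise, move four pairwise adjacent tight vertices from $X$ to $Y$, one at a time. By~\eqref{out}, the changes in $\Phi$ are at least $-1$, $-1$, $1$ and $1$. We obtain an optimal set of size $x_j-1$. This size equals $x_i+1$ or $x_i+3$ for some long $i$. The first is impossible, because $x_j$ does not lie strictly between $x_i$ and $x_{i+1}$. The second contradicts the choice of $X$.
\end{proof}

Since $X$ is $(a+1)$-dense and $|X|\ge2a+3$,
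\begin{equation}\label{common}
\text{\em any two vertices of $X$ have a common neighbor in $X$.}
\end{equation}
By~\eqref{cross} and $|Y|\ge2b+1$, every tight vertex has at least $(|Y|-1)/2$ neighbors in $Y$. Since $|Y|=|\mu_{j+1}|+1\ge4$, it follows that
\begin{equation}\label{pigeon}
\text{\em among any three tight vertices, two have a common neighbor in $Y$.}
\end{equation}

\medskip
\noindent{\bf Case 1:} $\tau(X)=3$. By~\eqref{pigeon}, a triangle of tight vertices and a vertex of $Y$ span a good quadrilateral, contradicting~\eqref{nogood}.

\medskip
\noindent{\bf Case 2:} $\tau(X)\le1$. By Claim~\ref{prism}, some $y\in Y$ has distinct neighbors $x,x'\in X$. By~\eqref{common}, $x$ and $x'$ have a common neighbor $z\in X$. Choose $z$ tight if possible. Then either $z$ is tight, or every tight vertex other than $x,x'$ misses $x$ or $x'$. In both cases $yxzx'$ is good, a contradiction.

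\medskip
\noindent{\bf Case 3:} $\tau(X)=2$. By~\eqref{common} and~\eqref{nogood}, adjacent tight vertices have no common neighbor in $Y$. Fix adjacent tight vertices $u$ and $v$. If another tight vertex $w$ were adjacent to $u$, then by~\eqref{pigeon}, $v$ and $w$ would have a common neighbor $y\in Y$, and $yvuw$ would be good. The same applies with $u$ and $v$ exchanged. So all other tight vertices miss both $u$ and $v$.

Suppose that some $y\in N_Y(u)$ has a neighbor $x\in X-u$. Then $x\ne v$. If $x$ is adjacent to $v$, then $uyxv$ is good. If $x$ misses $v$, let $z\in X$ be a common neighbor of $u$ and $x$. Then $uyxz$ is good, since $v$ misses $x$ and the remaining tight vertices miss $u$.

Thus every vertex of $N_Y(u)$ has only one neighbor in $X$, and the same is true for $N_Y(v)$. By~\eqref{deg}, $|Y|\ge n/2\ge|X|$. The disjoint sets $N_Y(u)$ and $N_Y(v)$ cover all but at most one vertex of $Y$. So each vertex of $X\setminus\{u,v\}$ has at most one neighbor in $Y$, and by~\eqref{deg} it is adjacent to all other vertices of $X$. But then $h_X(v)=0$, whereas $h_X(v)=a\ge1$. This contradiction proves Theorem~\ref{main}.\qed

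\end{document}
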